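\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathbb L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Counting imaginary quadratic fields by class number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Confirming a conjecture of Gauss, Heilbronn proved that the number
$\F(h)$ of imaginary quadratic fields of class number $h$ is always finite.
Its exact values are hard to come by. That $\F(1)=9$ is the theorem of Heegner,
Baker and Stark, the range $h\le 100$ was settled by Watkins \cite{Wa}, and
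Kimura \cite{Ki} has recently reached $h\le 2000$. Soundararajan \cite{So} took
up the study of $\F(h)$ for large $h$, and showed that
$\sum_{h\le H}\F(h)$ equals $3\zeta(2)H^2/\zeta(3)$ with an error
$O(H^2(\log H)^{-1/2+\epsilon})$. He remarked that the exponent $-1/2$ could be
replaced by $-1$. The best error term we know of in the literature is
$O(H^2(\log\log H)^3/\log H)$, due to Lamzouri \cite{La1}. Here we bring the
error below $H^2/\log H$. For odd class numbers the corresponding gain uncovers
a second main term, and for a smoothed count we save a power of $H$. We also
show that our bound for the unsmoothed count is the limit of what character sum
estimates alone can give.

We write $-d$ for a negative fundamental discriminant, $\chi_{-d}$ for its
Kronecker symbol, and $h(-d)$ for its class number, so that
$h(-d)=\sqrt d\,L(1,\chi_{-d})/\pi$ if $d>4$. Call $\theta\in[\frac12,1)$
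\emph{admissible} if no Dirichlet $L$-function, including $\zeta(s)$, vanishes
in $\re s>\theta$. The quasi-Riemann hypothesis, established in the recent
preprint \cite[Theorem 1.1]{Op}, states that $\theta=7/8$ is admissible.
Theorems 1 and 2 use this result, and any admissible $\theta$ would serve as
well.

\begin{theorem}
For large $H$,
\[
\sum_{h\le H}\F(h)=\frac{3\zeta(2)}{\zeta(3)}H^2
+O\Big(\frac{H^2}{\log H\,\log\log H}\Big).
\]
Without appeal to any zero-free half-plane, the formula holds with the error
term $O(H^2/\log H)$.
\end{theorem}

\begin{theorem}
For large $H$,
\[
\sum_{\substack{h\le H\\ h\ \mathrm{odd}}}\F(h)
=\frac{15}{4}\frac{H^2}{\log H}
\Big(1+\frac{\kappa}{\log H}+O\Big(\frac1{\log H\,\log\log H}\Big)\Big),
\]
where
\[
\kappa=\frac12-\log\pi-\sum_p
\frac{(p-1)^2\log(1-1/p)+(p+1)^2\log(1+1/p)}{2(p^2+1)}=-1.22\ldots.
\]
\end{theorem}

\begin{theorem}
If $\theta$ is admissible and $\epsilon>0$, then for large $H$
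\[
\sum_{h=1}^\infty \F(h)e^{-h/H}
=\frac{6\zeta(2)}{\zeta(3)}H^2+O(H^{2\theta+\epsilon}).
\]
Thus the error is $O(H^{7/4+\epsilon})$, and it is $O(H^{1+\epsilon})$ on the
Generalized Riemann Hypothesis (GRH).
\end{theorem}

For comparison, Kimura finds $16453493$ fields with $h\le 2000$, while the main
term of Theorem 1 is about $16421193$. The leading term in Theorem 2 was found
on GRH by Holmin, Jones, Kurlberg, McLeman and Petersen \cite{HJ}. Lamzouri
obtained it with relative error $O((\log\log H)^3/\log H)$ on GRH \cite{La1},
and $O((\log\log H)^3/\sqrt{\log H})$ unconditionally \cite{La2}. The authors of
\cite{HJ} observed that lower order corrections improve the fit with numerical
data, but those corrections are smaller than all these error terms. Theorem 2
confirms the first of them.

Theorem 1 also gives local information. The second assertion below sharpens the
bound $\F(H)\ll H^2(\log\log H)^4/\log H$ of \cite{So}.

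\begin{corollary}
There is a constant $C$ such that, for large $H$, some imaginary quadratic field
has class number between $H$ and $H+CH/(\log H\log\log H)$. Moreover
$\F(H)\ll H^2/(\log H\log\log H)$ for large integers $H$.
\end{corollary}

The error in Theorem 1 is not $o(H)$, since the sum is constant between
consecutive integers, and one would guess that it is $O(H^{1+\epsilon})$. We are
far from this. In particular we have not raised the power of $\log H$, which is
a problem posed in \cite{La1}. To describe the obstacle, recall the random model
of Granville and Soundararajan \cite{GS}. Let the $\X(p)$ be independent, equal
to $0$ with probability $1/(p+1)$ and otherwise equally likely to be $1$ or
$-1$. Extend $\X$ completely multiplicatively, and put
\begin{equation}\label{model}
\LL=\prod_p\Big(1-\frac{\X(p)}p\Big)^{-1},\qquad
\hh(x)=\frac{\sqrt x\,\LL}{\pi}.
\end{equation}
The pairs $(d,\chi_{-d})$ are modelled by pairs $(x,\X)$ with the measure $\nu$
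which is the product of $\frac3{\pi^2}dx$ on $(0,\infty)$ and the law of $\X$.
The class number is modelled by $\hh=\hh(x)$.

\begin{proposition}\label{limit}
Let $H$ be large, put $t=100\log H\log\log H$, and let $\nu^*$ be the positive
measure $(1+\sin(t\log(\hh/H)))\,\nu$. Then for all $n\ge1$ and all
$x_0\le H^{10}$,
\[
\Big|\int_{x\le x_0}\X(n)\,d\nu^*-\int_{x\le x_0}\X(n)\,d\nu\Big|\le 1,
\]
and yet $\nu(\hh\le H)-\nu^*(\hh\le H)\asymp H^2/(\log H\log\log H)$.
\end{proposition}

So an improvement of Theorem 1 needs more than positivity and estimates for the
sums $\sum_{d\le x}\chi_{-d}(n)$ in this range of $x$, however precise those
estimates may be. Obstructions of a similar kind are known in the theory of
small-bias distributions; see \cite{DI}.

Following \cite{So}, we derive our theorems from complex moments of
$L(1,\chi_{-d})$. We treat two families $\D$ together, each with a density
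$\rho$ and a model $\X$. The first consists of all $d$, with $\rho(x)=3/\pi^2$
and $\X$ as above. The second consists of the primes $d\equiv3\pmod4$. For it we
take $\rho(x)=1/(2\log x)$ if $x\ge2$ and $\rho(x)=0$ otherwise, and we let the
$\X(p)$ be independent and uniform on $\{1,-1\}$. In both cases we put
$M(x)=\int_0^x\rho(u)\,du$ and define $\LL$ and $\hh$ by \eqref{model}. The
product $\LL$ converges almost surely, and for each real exponent the moments of
its partial products are bounded. Hence $\E(\LL^z)$ may be computed prime by
prime for every complex $z$. In particular
$\E(\LL^{-2})=\prod_p(1+\E(\X(p)^2)/p^2)$ equals $\zeta(2)/\zeta(3)$ for the
first family and $15/\pi^2$ for the second. Implied constants may depend on
$\theta$ and $\epsilon$.

\begin{proposition}\label{moments}
For large $X$, the formula
\[
\sum_{\substack{d\le x\\ d\in\D}}L(1,\chi_{-d})^z=M(x)\,\E(\LL^z)+O(\Delta)
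\]
holds uniformly for $0<x\le X$, $|\re z|\le1$ and $|z|\le S$ in each of the
following cases.

\textup{(a)} $\D$ is either family, $\theta$ is admissible, $\epsilon>0$,
\[
S=c\log X\log\log X\quad\text{and}\quad\Delta=X^{\theta+\epsilon},
\]
with a suitable $c=c(\theta,\epsilon)>0$.

\textup{(b)} $\D$ is the first family, nothing is assumed about zeros,
\[
S=c\log X\quad\text{and}\quad\Delta=X\exp(-c\log X/\log\log X),
\]
with a suitable absolute constant $c>0$.
\end{proposition}

The arguments of \cite{So} and \cite{La1} rest on Theorem 2 of \cite{GS}, whose
range is $|z|\le\log X/(500(\log\log X)^2)$. To go further we split the primes
into blocks and truncate an exponential series on each block. This device is
familiar from the work of Harper \cite{Ha} and of Radziwi\l\l{} and
Soundararajan \cite{RS}. We measure the resulting polynomials by the sum of the
absolute values of their coefficients, as in the study of pseudorandom
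generators \cite{GM}. The recent preprint \cite{P1} also uses blocks of primes,
to treat moments with fixed real part and the discrepancy in the distribution of
$L(\sigma,\chi_d)$ up to $\sigma=1$; see also \cite{P2} for complex moments at
$\sigma=1$. Proposition \ref{moments} overlaps with these works and we claim no
priority for it. We prove it in full, in the form we need, at the end of the
note.

\begin{proof}[Proof of Theorem 1]
Until the last step we allow either family. Put
\[
N(v)=\#\{d\in\D:\ h(-d)\le v\},\qquad N_0(v)=\E\big(M(\pi^2v^2/\LL^2)\big).
\]
Take $X=H^2(\log H)^{10}$. Let $S$ and $\Delta$ be as in either case of
Proposition \ref{moments}, with $\theta+\epsilon<1$ in case (a), and set
$T=S/3$. For real $t$ define
\[
A(t)=\sum_{d\in\D}\Big(\frac{h(-d)}H\Big)^{it}e^{-h(-d)/H}
\]
and
\[
A_0(t)=\E\int_0^\infty\Big(\frac{\hh(x)}H\Big)^{it}e^{-\hh(x)/H}\rho(x)\,dx
=\int_0^\infty\Big(\frac vH\Big)^{it}e^{-v/H}\,dN_0(v).
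\]
We begin by showing that
\begin{equation}\label{twist}
A(t)-A_0(t)\ll\Delta(\log H)^4\qquad\text{for }|t|\le T.
\end{equation}

Tatuzawa \cite{Ta} proved that if $0<\delta<1/12$, then
$L(1,\chi_{-d})\gg\delta d^{-\delta}$ for all $d\ge e^{1/\delta}$ with at most
one exception, the implied constant being absolute. With $\delta=1/\log H$ this
gives
\begin{equation}\label{tail}
h(-d)/H\gg(d/X)^{1/4}(\log H)^4
\end{equation}
for all $d>X$ but at most one. So the terms $d>X$ contribute $O(1)$ to $A(t)$.
In the model, for an integer $k\ge4$,
\[
\E(\LL^{-k})\le\prod_{p\le k}\Big(1+\frac1p\Big)^k
\prod_{p>k}\cosh\frac kp\le(ek)^k.
\]
As $e^{-v}\le(k/(ev))^k$ for $v>0$, we get
$\E(e^{-\hh(x)/H})\le(\pi k^2H/\sqrt x)^k$. Choosing $k=\lceil\log H\rceil$
shows that the range $x>X$ contributes $O(1)$ to $A_0(t)$.

Let $\sigma=1/\log H$. By Mellin inversion and Stirling's formula, for $v>0$,
\begin{equation}\label{mellin}
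v^{it}e^{-v}=\frac1{2\pi i}\int_{\sigma-iT}^{\sigma+iT}\Gamma(s)v^{it-s}\,ds
+O(v^{-\sigma}e^{-T}).
\end{equation}
Insert this in the terms $d\le X$ of $A(t)$ and in the range $x\le X$ of
$A_0(t)$. At a cost of $O(1)$ we may replace $h(-d)$ by
$\sqrt d\,L(1,\chi_{-d})/\pi$ for $d=3,4$ as well. The error term of
\eqref{mellin} contributes $O(Xe^{-T})=O(\Delta)$. On the segment of
integration $w=s-it$ has $\re w=\sigma$ and $|w|\le S$. Hence Proposition
\ref{moments} and partial summation give
\[
\sum_{\substack{d\le X\\ d\in\D}}\big(\sqrt d\,L(1,\chi_{-d})\big)^{-w}
=\E(\LL^{-w})\int_0^Xx^{-w/2}\rho(x)\,dx+O(\Delta S\log X).
\]
Since $|(\pi H)^w|\ll1$ and $\int|\Gamma(s)|\,|ds|\ll\log H$, we obtain
\eqref{twist}.

We now remove the smoothing by Esseen's inequality \cite[XVI.3]{Fe}. Let $F$ and
$G$ be the distribution functions of two positive measures on $\mathbb R$ with
the same finite mass and with finite first moments. Let $f$ and $g$ be the
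Fourier transforms of these measures, and suppose that $G$ has a density bounded
by $m$. The inequality states that
\[
\sup_u|F(u)-G(u)|\ll\frac mT+\int_{-T}^T|f(t)-g(t)|\,\frac{dt}{|t|}.
\]
We apply it with $\lambda=A(0)/A_0(0)$ and
\[
F(u)=\int_0^{He^u}e^{-v/H}\,dN(v),\qquad
G(u)=\lambda\int_0^{He^u}e^{-v/H}\,dN_0(v),
\]
so that $f=A$ and $g=\lambda A_0$. Since $A_0(0)\ge N_0(H)/e\gg H^2/\log H$, it
follows from \eqref{twist} that $\lambda\ll1$. Also
$|\lambda-1|A_0(0)\ll\Delta(\log H)^4$, and so $f(t)-g(t)\ll\Delta(\log H)^4$
for $|t|\le T$.

For both families $\rho\le1$ and $x\rho(x)\le H+x\rho(H)$. Writing $v=He^u$, the
density of $G$ is therefore
\[
2\lambda e^{-v/H}\,
\E\Big(\frac{\pi^2v^2}{\LL^2}\,\rho\Big(\frac{\pi^2v^2}{\LL^2}\Big)\Big)
\ll H^2\rho(H).
\]
This density is also $\ll v^2e^{-v/H}$. Together with \eqref{tail}, this shows
that $\int|u|\,dF$ and $\int|u|\,dG$ are $O(H^3)$, whence
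$f(t)-g(t)\ll H^3|t|$. We use this last bound for $|t|\le H^{-3}$, and the
previous one for $H^{-3}<|t|\le T$. It follows that, uniformly in $V>0$,
\[
\int_0^Ve^{-v/H}\,d(N-N_0)(v)\ll\frac{H^2\rho(H)}S+\Delta(\log H)^5
\ll\frac{H^2\rho(H)}S.
\]
Integrating by parts against $e^{V/H}$ over $0\le V\le H$, we conclude that
\begin{equation}\label{count}
N(H)=N_0(H)+O(H^2\rho(H)/S).
\end{equation}
For the first family $N_0(v)=3v^2\E(\LL^{-2})=3\zeta(2)v^2/\zeta(3)$. Cases (a)
and (b) of Proposition \ref{moments} thus yield the two assertions of the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By genus theory, $h(-d)$ is odd precisely when $d$ is $4$, $8$, or a member of
the second family. So by \eqref{count} our sum equals
\[
\E\big(M(H^2e^{2U})\big)+O\Big(\frac{H^2}{(\log H)^2\log\log H}\Big),
\qquad\text{where } U=\log(\pi/\LL).
\]
We have $2M(x)=x/\log x+x/(\log x)^2+O(x/(\log x)^3)$ for large $x$. Hence, when
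$|U|\le\frac12\log H$,
\[
M(H^2e^{2U})=\frac{H^2e^{2U}}{4\log H}
\Big(1+\frac{\frac12-U}{\log H}+O\Big(\frac{1+U^2}{(\log H)^2}\Big)\Big).
\]
All exponential moments of $U$ are finite, so the event $|U|>\frac12\log H$
contributes $O(1)$ to the expectation of either side. Finally
\[
\E(e^{zU})=\pi^z\prod_p\frac{(1-1/p)^z+(1+1/p)^z}2.
\]
At $z=2$ this equals $15$, and its logarithmic derivative there is
$\frac12-\kappa$. Thus $\E((\frac12-U)e^{2U})=15\kappa$, and the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Use \eqref{twist} with $t=0$, for the first family and in case (a). The sum in
the theorem is $A(0)$, and
\[
A_0(0)=\frac{6\zeta(2)}{\zeta(3)}\int_0^\infty ve^{-v/H}\,dv
=\frac{6\zeta(2)}{\zeta(3)}H^2.
\]
The error is $O(H^{2\theta+3\epsilon})$, and $\epsilon$ may be taken arbitrarily
small.
\end{proof}

\begin{proof}[Proof of Corollary 4]
Subtract the formula of Theorem 1 at $H$ from the one at
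$H+CH/(\log H\log\log H)$. If $C$ is large enough, the difference of the main
terms exceeds the errors. For the second assertion, compare $H-1$ with $H$.
\end{proof}

In the remaining proofs we use the identity
\begin{equation}\label{local}
-\log(1-a/p)=\alpha_pa+\beta_pa^2\qquad(a=0,\pm1),
\end{equation}
where $\alpha_p=\frac12\log\frac{p+1}{p-1}$ and
$\beta_p=-\frac12\log(1-p^{-2})$. These numbers are positive, with
$\alpha_p+\beta_p\le2/p$ and $\beta_p\le1/p^2$.

\begin{proof}[Proof of Proposition \ref{limit}]
If $t<p\le2t$ then $\frac12\le t\alpha_p\le1+o(1)$. By \eqref{local}, for such
$p$ and any integer $k\ge0$,
\[
\big|\E\big(\X(p)^k(1-\X(p)/p)^{-it}\big)\big|
\le\max\big(|\cos t\alpha_p|,|\sin t\alpha_p|\big)+\frac1{p+1}\le\frac9{10}.
\]
For every other prime the left side is at most $1$. There are
$(100+o(1))\log H$ primes in $(t,2t]$, and $100\log(10/9)>10$. Therefore
$|\E(\X(n)\LL^{it})|\le H^{-10}$ for all $n$, which gives the first assertion.
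The image of $\nu$ under $\hh$ is $(6\zeta(2)/\zeta(3))\,v\,dv$, so the second
assertion follows from
\[
\int_0^Hv\sin\Big(t\log\frac vH\Big)\,dv=H^2\im\frac1{2+it}
=-\frac{H^2t}{t^2+4}.\qedhere
\]
\end{proof}

It remains to prove Proposition \ref{moments}. We work with polynomials in
variables $a(p)$ indexed by the primes $p\le Y$. Setting
$a(n)=\prod_{p^k\|n}a(p)^k$, we write such a polynomial as $P(a)=\sum_nc_na(n)$.
Its \emph{length} is the largest $n$ with $c_n\ne0$, and its \emph{norm} is
$\|P\|=\sum_n|c_n|$. Note that $\|PQ\|\le\|P\|\,\|Q\|$. Put
$L_Y(a)=\prod_{p\le Y}(1-a(p)/p)^{-1}$.

\begin{lemma}\label{approx}
For each $\eta>0$ there is $c>0$ with the following property. Let $\ell$ be
large in terms of $\eta$, let $Y=e^\ell$, and suppose that $|\re z|\le1$ and
$|z|\le c\,\ell\log\ell$. Then there are polynomials $P$ and $Q$, of norm at
most $e^{\eta\ell}$ and length at most $\exp(60\,\ell\log\ell)$, such that
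\[
|L_Y(a)^z-P(a)|\le Q(a)\qquad\text{whenever all }a(p)\in\{0,\pm1\},
\]
and such that $\E(Q(\X))\le e^{-\ell}$ in either model.
\end{lemma}

\begin{proof}
Let $B$ be large in terms of $\eta$, and let $\ell$ be large in terms of $B$.
Implied constants in this proof are absolute. Put
\[
c=e^{-B}/B,\qquad Z=c\,\ell\log\ell,\qquad b_j=2^jB,\qquad
y_j=Ze^{b_j}\quad(j\ge0),
\]
so that $\ell\le Z\le\ell^2$ and $y_0=(\ell\log\ell)/B$. Let $J$ be the largest
index with $y_J<Y$. Then $b_J<\ell$, and so $J+1\le\log\ell/\log2$. For
$0\le j\le J$ define
\[
R_j(a)=\sum_{y_j<p\le\min(y_{j+1},Y)}\big(\alpha_pa(p)+\beta_pa(p)^2\big),
\qquad K_j=2\lceil4\ell/b_j\rceil.
\]
Thus $K_j$ is even and $8\ell/b_j\le K_j\le10\ell/b_j$. By Mertens' estimate,
\begin{equation}\label{Rnorm}
\|R_j\|\le2\log\frac{\log Z+2b_j}{\log Z+b_j}+O\Big(\frac1{\log Z}\Big)
\le\min\Big(2,\frac{3b_j}{\log\ell}\Big).
\end{equation}

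On $\{0,\pm1\}$ the function $(1-a(p)/p)^{-z}$ is bounded by $2$, and it equals
$1$ at $0$. It therefore agrees there with a quadratic polynomial of norm at
most $6$. Let $P_0$ be the product of these quadratics over $p\le y_0$. We take
\[
P=P_0\prod_{j=0}^J\ \sum_{0\le k<K_j}\frac{(zR_j)^k}{k!},\qquad
Q=2\ell\Big(\prod_{j=0}^J\Big(1+\frac{8(ZR_j)^{K_j}}{K_j!}\Big)-1\Big).
\]

Suppose that all $a(p)\in\{0,\pm1\}$. By \eqref{local} we have
$L_Y(a)^z=P_0(a)\prod_je^{zR_j(a)}$, and by Mertens' theorem
$|L_Y(a)^z|\le\prod_{p\le Y}(1-1/p)^{-1}\le2\ell$. Taylor's formula with
integral remainder shows that, for complex $w$,
\[
\Big|e^{-w}\sum_{0\le k<K}\frac{w^k}{k!}-1\Big|\le e^{|\re w|}\frac{|w|^K}{K!}.
\]
Take $w=zR_j(a)$ and $K=K_j$. Since $R_j(a)$ is real, \eqref{Rnorm} gives
$|\re w|\le2$. Since $K_j$ is even, the right side is then at most
$8(ZR_j(a))^{K_j}/K_j!$. Multiplying over $j$ gives $|L_Y(a)^z-P(a)|\le Q(a)$.

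Next we bound $\E(Q(\X))$. The $\X(p)$ are independent and symmetric, and their
even moments are at most those of a standard Gaussian. Hence for even $K\ge2$,
\[
\E\big(R_j(\X)^K\big)^{1/K}
\le\Big(K\sum_{p>y_j}\alpha_p^2\Big)^{1/2}+\sum_{p>y_j}\beta_p
\ll\Big(\frac K{y_j\log\ell}\Big)^{1/2}.
\]
Using $K!\ge(K/e)^K$, we find with an absolute constant $C_0$ that
\[
\E\Big(\frac{(ZR_j(\X))^{K_j}}{K_j!}\Big)
\le\Big(\frac{C_0Z^2}{K_jy_j\log\ell}\Big)^{K_j/2}
\le(C_0b_je^{-b_j})^{K_j/2}\le e^{-b_jK_j/4}\le e^{-2\ell}.
\]
Different blocks are independent, and so
$\E(Q(\X))\le2\ell((1+8e^{-2\ell})^{J+1}-1)\le e^{-\ell}$.

For the norms, note that $Z\|R_j\|\le\ell b_j$ by \eqref{Rnorm}, and that
\[
\sum_{0\le k\le K_j}\frac{(\ell b_j)^k}{k!}
\le b_j^{2K_j}\sum_{k\ge0}\frac{(\ell/b_j)^k}{k!}
\le\exp\Big(21\,\ell\,\frac{\log b_j}{b_j}\Big).
\]
Now $\sum_j(\log b_j)/b_j\ll(\log B)/B$, and
$\|P_0\|\le6^{\pi(y_0)}=\exp(O(\ell/B))$. Thus $\|P\|$ and $\|Q\|$ are at most
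$2\ell\,8^{J+1}\exp(O(\ell(\log B)/B))$, which is below $e^{\eta\ell}$ when $B$
is large. Finally, the logarithm of the length of either polynomial is at most
\[
2\sum_{p\le y_0}\log p+\sum_{j=0}^J2K_j(\log Z+2b_j)
\le40\,\ell(J+1)+O\Big(\frac{\ell\log\ell}B\Big)\le60\,\ell\log\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
Let $\eta$, $\ell$, $Y$ and $z$ be as in Lemma \ref{approx}. Suppose that, for
all $x\le X$ and $n\le\exp(60\,\ell\log\ell)$,
\begin{equation}\label{charsum}
\sum_{\substack{d\le x\\ d\in\D}}\chi_{-d}(n)=M(x)\,\E(\X(n))+O(\Delta_0).
\end{equation}
Then the sums of $P(\chi_{-d})$ and $Q(\chi_{-d})$ over these $d$ equal
$M(x)\E(P(\X))$ and $M(x)\E(Q(\X))$, with errors $O(e^{\eta\ell}\Delta_0)$. The
lemma also gives $|\E(P(\X))-\E(L_Y(\X)^z)|\le e^{-\ell}$. Moreover
\[
\E(\LL^z)=\E(L_Y(\X)^z)\prod_{p>Y}\big(1+O(\ell^4/p^2)\big)
=\E(L_Y(\X)^z)+O(e^{-\ell/2}).
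\]
Summing the inequality of the lemma over $d$, we therefore obtain
\begin{equation}\label{short}
\sum_{\substack{d\le x\\ d\in\D}}L_Y(\chi_{-d})^z
=M(x)\,\E(\LL^z)+O\big(e^{\eta\ell}\Delta_0+Xe^{-\ell/2}\big).
\end{equation}

We now establish \eqref{charsum}, for $\log n\le\log X(\log\log X)^2$. Let
$\xi_n$ be the real character modulo $8n$ which equals the Kronecker symbol
$(\frac mn)$ at odd positive $m$. It is principal exactly when $n$ is a square,
and $\xi_n\chi_{-4}$ is never principal. The members of the first family are the
numbers $m$ with $m\equiv3\pmod4$, the numbers $4m$ with $m\equiv1\pmod4$, and
the numbers $8m$, where throughout $m$ is odd and squarefree. If $d=rm$ with
$r=1,4,8$, then $\chi_{-d}(n)=(\frac{-r}n)\xi_n(m)$. Detecting the congruences
by $\chi_{-4}$, we are reduced to the sums
\[
W(u,\xi)=\sum_{m\le u}\mu^2(m)\xi(m),\qquad u\le X,\quad
\xi\in\{\xi_n,\ \xi_n\chi_{-4}\}.
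\]

If $\xi$ is principal, then $\mu^2\xi$ is the convolution of $\mu^2$ with the
restriction of Liouville's function to integers composed of primes dividing
$2n$. Since $\sum_{m\le u}\mu^2(m)=6u/\pi^2+O(\sqrt u)$ for all $u>0$,
\[
W(u,\xi)=\frac{6u}{\pi^2}\prod_{p\mid2n}\frac p{p+1}
+O\Big(\sqrt u\prod_{p\mid2n}(1-p^{-1/2})^{-1}\Big).
\]
The last product is $\exp(O(\sqrt{\log2n}))=X^{o(1)}$. When $n$ is a square, the
main terms add up to $\frac6{\pi^2}\prod_{p\mid2n}\frac p{p+1}$ times
$\frac x2+\frac x8+\frac x8$ if $n$ is odd, and times $\frac x2$ if $n$ is even.
In both cases this is
$\frac{3x}{\pi^2}\prod_{p\mid n}\frac p{p+1}=M(x)\E(\X(n))$. When $n$ is not a
square there is no main term, and $\E(\X(n))=0$. The non-principal characters
are handled differently in the two cases.

\smallskip
\emph{Case \textup{(a)}.} We may assume that $\theta+3\epsilon<1$. Let $\xi$ be
non-principal modulo $q$. In $\re s>\theta$ the function $L(s,\xi)$ has no zeros
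and is $O(q|s|)$. We follow Littlewood's argument \cite[\S14.2]{Ti}, using
circles centred at $2+it$. The Borel--Carath\'eodory theorem gives
$\log L(s,\xi)\ll\log(q(|t|+3))$ on the circle of radius $2-\theta-\epsilon/2$,
while $\log L(s,\xi)\ll1$ on the circle of radius $1/2$. By the three circles
theorem there is $\delta=\delta(\theta,\epsilon)>0$ such that
\[
\log L(\sigma+it,\xi)\ll\big(\log(q(|t|+3))\big)^{1-\delta}
\qquad\text{for }\sigma\ge\theta+\epsilon.
\]
For $q=8n$ and $|t|\le X$ the right side is $o(\log X)$. We apply Perron's
formula at height $X$ to $L(s,\xi)/L(2s,\xi^2)$, and move the contour to
$\re s=\theta+\epsilon$. This gives $W(u,\xi)\ll X^{\theta+2\epsilon}$. So
\eqref{charsum} holds for the first family with $\Delta_0=X^{\theta+2\epsilon}$.

The non-trivial zeros of all primitive Dirichlet $L$-functions lie in
$1-\theta\le\re s\le\theta$. Hence the explicit formula
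\cite[Chapters 17 and 19]{Da} gives, for any character $\xi$ modulo $q$ and any
$u\ge2$,
\begin{equation}\label{pnt}
\sum_{p\le u}\xi(p)\log p=\delta_\xi u+O\big(u^\theta(\log qu)^2\big),
\end{equation}
where $\delta_\xi$ is $1$ if $\xi$ is principal and $0$ otherwise. For the
second family the sum in \eqref{charsum} is
$\frac12(\frac{-1}n)\sum_{p\le x}\xi_n(p)(1-\chi_{-4}(p))$. By \eqref{pnt} and
partial summation, \eqref{charsum} holds for this family too, with the same
$\Delta_0$.

Choose $\ell=2(\log X)/(1-\theta)$, and choose $\eta$ so that
$e^{\eta\ell}=X^\epsilon$. Then
\[
\log X\log\log X\le\ell\log\ell\le\tfrac1{60}\log X(\log\log X)^2.
\]
Thus \eqref{short} holds for $|z|\le c\log X\log\log X$, with error
$O(X^{\theta+3\epsilon})$. By \eqref{pnt} and partial summation, for $d\le X$,
\[
\log L(1,\chi_{-d})-\log L_Y(\chi_{-d})\ll Y^{\theta-1}\log Y\ll X^{-2}\log X.
\]
Replacing $L_Y(\chi_{-d})$ by $L(1,\chi_{-d})$ in \eqref{short} therefore costs
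only $O(1)$. Since $\epsilon$ is arbitrary, this proves case (a).

\smallskip
\emph{Case \textup{(b)}.} Choose $\ell=\log X/(240\log\log X)$ and $\eta=1$.
Then $\ell\log\ell\gg\log X$, and \eqref{charsum} is needed only for
$n\le X^{1/4}$. For non-principal $\xi$ modulo $8n$, the identity
$\mu^2(m)=\sum_{k^2\mid m}\mu(k)$ gives $|W(u,\xi)|\le8n\sqrt u$. So
\eqref{short} holds with $\Delta_0=X^{3/4}$.

Proposition 2.2 of \cite{GS}, with $A=8$, is a consequence of classical zero
density estimates. It states that, for $Y\le X/2$, all but at most $X^{1/4}$
primitive characters $\chi$ of conductor at most $X$ satisfy
\[
L(1,\chi)=L_Y(\chi)\big(1+O(Y^{-1/32}\log X)\big).
\]
For these characters, replacing $L_Y(\chi_{-d})$ by $L(1,\chi_{-d})$ in
\eqref{short} costs $O(X(\log X)^3e^{-\ell/32})$ in all. For the exceptional
ones we use $d^{-1/2}\ll L(1,\chi_{-d})\ll\log d$ and $|\re z|\le1$, and the
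total cost is $O(X^{3/4})$. This proves case (b).
\end{proof}

\end{document}
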